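# A short proof of eventual reward maximization under mean absolute deviation penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the expected total reward in a Markov decision process, penalized by $\lambda$ times its mean absolute deviation. Baier, Piribauer and Starke proved that for $\lambda\le 1/2$ an optimal scheduler may maximize the expected reward once enough reward has been collected. They also expressed the optimum by a quadratic program of exponential size. We give a simpler proof of both statements. The objective is written as the expectation of a function that is non-decreasing in the mean and constant in the outcomes above the mean. The structural statement then takes one equality and one inequality, and the program needs no analysis of the deviation in the upper tail. The same argument gives their pseudo-polynomial bound for threshold-based penalties.

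## 1 Introduction

In a Markov decision process (MDP) with rewards, every scheduler induces a probability distribution of the total reward. The stochastic shortest path problem ranks these distributions by their means [2, 3]. A risk-averse ranking also subtracts a penalty for their spread.

**Penalized expectations.** A penalty can have unwanted effects. If the variance is penalized, optimal schedulers avoid further rewards on runs that have already collected much [10]. Baier, Piribauer and Starke [1] therefore looked for objectives with optimal schedulers that are *eventually reward-maximizing* (ERMax). Such schedulers maximize the expected future reward whenever the accumulated reward is above some bound. The main result of [1] is that the expectation minus $\lambda$ times the mean absolute deviation (MAD), abbreviated MADPE, is such an objective for $\lambda\le 1/2$.

**Contributions.** We reprove the following results of [1].

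- For $\lambda\le 1/2$, switching to an expectation-maximizing scheduler at a sufficiently high reward level does not decrease the MADPE (Theorem 3.3; [1, Section 3.2]). Our version allows arbitrary schedulers and any integer level that is at least the scheduler's own mean.
- The maximal MADPE is attained by a reward-based ERMax-scheduler. It is the value of a linearly constrained quadratic program that can be built in exponential time (Theorem 3.6; [1, Section 3.3]).
- Penalties for outcomes below a fixed threshold can be optimized in pseudo-polynomial time (Theorem 4.1; [1, Section 5]).

The proofs in [1] follow the MAD through each modification of the scheduler and the model. We use only the mean and the probabilities of low outcomes. Table 1 lists the steps that this removes. No lemma of [1] is used.

| Step | In [1] | Here |
|---|---|---|
| Switching inequality | two conditional differences of MADs are estimated and recombined | monotonicity of one function |
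| Restriction to reward-based schedulers | a preliminary lemma based on [10] | a by-product of the program |
| Reduction to a finite problem | an auxiliary MDP and a proof that it preserves the MAD | no auxiliary MDP and no MAD calculation |
| Deviation variables | for low outcomes and for states in the upper tail | for low outcomes only |
| Threshold penalties | a second unfolding with new rewards | the same constraints with a linear objective |

*Table 1: The two proofs compared.*

**Related work.** The closest work is [1], from which we take the problem and the switching operation. The MAD was proposed for portfolio selection in [6]. The fact that it is twice the expected shortfall below the mean is classical. It also appears in [1], where it transfers the finished results to the semi-MAD. We use it at the start of the proof.

Ogryczak and Ruszczyński [9] showed that the mean minus at most one times this shortfall respects second-order stochastic dominance; see also [8]. The monotonicity that we use is the idea behind their result. Their theorem itself does not apply, because switching need not give a dominating distribution (Remark 3.5). Describing schedulers by linear constraints on expected frequencies is standard [5], and we include the short argument.

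## 2 Preliminaries

**Markov decision processes.** An MDP $\mathcal M=(S,\mathit{Act},P,s_{\mathit{init}},\mathit{rew},\mathit{goal})$ has finite sets of states and actions, rational transition probabilities $P(s,\alpha,t)$, and rewards $\mathit{rew}(s,\alpha)\in\mathbb N$. Numbers are encoded in binary. The actions enabled in $s$ form the set $\mathit{Act}(s)$, which is empty for $s=\mathit{goal}$. We also write $\mathit{rew}$ for the total reward of a run. A run *is at* $(s,w)$ when it is in state $s$ and has accumulated reward $w$. We put $z^+=\max(z,0)$.

**Schedulers.** A scheduler $\mathfrak S$ chooses a distribution over the enabled actions after each finite path. It is *reward-based* if the choice depends only on the current pair $(s,w)$, and *memoryless* if it depends only on $s$. It is *deterministic* if it never randomizes. Probabilities and expectations for runs from $s_{\mathit{init}}$ are denoted by $\Pr^{\mathfrak S}$ and $\mathbb E^{\mathfrak S}$.

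**Accumulated rewards.** We adopt the standing assumption of [1]. It can be ensured by collapsing end components whenever the maximal expected reward is finite [3].

**Assumption 1.** Every scheduler reaches $\mathit{goal}$ with probability $1$.

After unreachable states are deleted, this holds from every state. Let $V(s)$ be the supremum of the expected total reward from $s$ over all schedulers. We use the basic theorem on risk-neutral optimization [2, 3]: under Assumption 1, $V$ is finite and rational, and one memoryless deterministic scheduler attains $V(s)$ in all states $s$. Both can be computed in polynomial time by linear programming. Applied with reward $1$ per step, the theorem also bounds the expected length of a run uniformly over all schedulers.

Throughout, $\mathcal M$ satisfies Assumption 1, and $\mathfrak T$ is any memoryless deterministic scheduler attaining $V$ in all states.

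## 3 Mean absolute deviation-penalized expectation

For a scheduler $\mathfrak S$ with mean $\mu=\mathbb E^{\mathfrak S}(\mathit{rew})$, the objective is
$$\mathrm{MADPE}^{\mathfrak S}=\mu-\lambda\,\mathbb E^{\mathfrak S}\big(|\mathit{rew}-\mu|\big).$$
We first rewrite it, then prove the switching inequality, and finally derive the quadratic program.

### 3.1 Shortfall form and large parameters

Taking expectations in $|\mathit{rew}-\mu|=2(\mu-\mathit{rew})^++(\mathit{rew}-\mu)$ removes the last summand. Hence
$$\mathrm{MADPE}^{\mathfrak S}=\mathbb E^{\mathfrak S}\big(u(\mathit{rew},\mu)\big),\qquad\text{where}\quad u(r,m)=m-2\lambda\,(m-r)^+. \tag{1}$$
As a function of $m$, $u$ is continuous and piecewise linear with slopes $1$ and $1-2\lambda$. It is therefore non-decreasing for $\lambda\le 1/2$. The following example from [1] shows that this bound on $\lambda$ is needed.

**Example 3.1.** Let $\lambda>1/2$, and pick a rational $p\in(0,1/3]$ with $2\lambda(1-p)>1$. With probability $1-p$, the run ends with reward $0$. Otherwise it collects a geometrically distributed positive number of unit rewards, two on average. The scheduler then decides whether to take one more unit.

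We always have $\mu\le 3p\le 1$, so only the outcome $0$ lies below the mean. By (1), the MADPE is $(1-2\lambda(1-p))\,\mu$. An optimal scheduler thus declines the last unit, however much it has collected.

### 3.2 Switching for parameters $\lambda\le 1/2$

For $k\in\mathbb N$, let $\mathfrak S\uparrow_k\mathfrak T$ follow $\mathfrak S$ while the accumulated reward is below $k$, and $\mathfrak T$ from then on. Put
$$Q=(S\setminus\{\mathit{goal}\})\times\{0,\dots,k-1\},$$
and let $(Z,W)$ be the first pair outside $Q$ on a run. This pair exists almost surely. As rewards are non-negative, the run does not return to $Q$ afterwards.

**Lemma 3.2.** *Let $\mathfrak S$ be any scheduler, $k\in\mathbb N$, and $\mathfrak S'=\mathfrak S\uparrow_k\mathfrak T$. Then $\min(\mathit{rew},k)$ has the same distribution under $\mathfrak S$ and $\mathfrak S'$, and*
$$\mathbb E^{\mathfrak S}(\mathit{rew})\le\mathbb E^{\mathfrak S}\big(W+V(Z)\big)=\mathbb E^{\mathfrak S'}(\mathit{rew}).$$

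*Proof.* The schedulers agree until $Q$ is left, so they give $(Z,W)$ the same distribution. Either $Z=\mathit{goal}$ or $W\ge k$, and in both cases $\min(\mathit{rew},k)=\min(W,k)$. Given the path up to $(Z,W)$, the expected remaining reward is at most $V(Z)$ under $\mathfrak S$ and exactly $V(Z)$ under $\mathfrak S'$. ∎

**Theorem 3.3.** *Let $\lambda\in(0,1/2]$, let $\mathfrak S$ be any scheduler, and let $k\ge\mathbb E^{\mathfrak S}(\mathit{rew})$ be an integer. Then*
$$\mathrm{MADPE}^{\mathfrak S}\le\mathrm{MADPE}^{\mathfrak S\uparrow_k\mathfrak T}.$$
*In particular, this holds for every $\mathfrak S$ with $k=\lceil V(s_{\mathit{init}})\rceil$.*

*Proof.* Let $\mu$ and $\mu'$ be the means under $\mathfrak S$ and $\mathfrak S'=\mathfrak S\uparrow_k\mathfrak T$. Since $\mu\le k$, the value $u(\mathit{rew},\mu)$ depends only on $\min(\mathit{rew},k)$. Lemma 3.2 therefore gives the equality in
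$$\mathbb E^{\mathfrak S}\big(u(\mathit{rew},\mu)\big)=\mathbb E^{\mathfrak S'}\big(u(\mathit{rew},\mu)\big)\le\mathbb E^{\mathfrak S'}\big(u(\mathit{rew},\mu')\big).$$
The inequality holds because $\mu\le\mu'$ by the same lemma and $u$ is non-decreasing in its second argument. By (1), the outer terms are the two MADPEs. ∎

**Remark 3.4.** If $\mu<\mu'$, the inequality is strict. Indeed, the event $\mathit{rew}\ge\mu'$ has positive probability under $\mathfrak S'$, and on it $u(\mathit{rew},\mu)=\mu<\mu'=u(\mathit{rew},\mu')$. So *every* optimal scheduler almost surely maximizes the expected future reward once it has accumulated its own mean.

**Remark 3.5.** Second-order dominance of $\mathfrak S'$ over $\mathfrak S$ would mean that switching does not decrease $\mathbb E(\min(\mathit{rew},m))$ for any $m$. This can fail for $m>k$. Let a run end with reward $0$ with probability $9/10$. Otherwise, let it earn $1$ and then choose between a sure reward of $1$ and a fair coin paying $0$ or $4$. Here $k=\lceil 3/10\rceil=1$. Switching from the sure reward to the coin lowers $\mathbb E(\min(\mathit{rew},2))$ from $1/5$ to $3/20$.

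### 3.3 The quadratic program

**Theorem 3.6.** *Let $\lambda\in(0,1/2]$ and $k=\lceil V(s_{\mathit{init}})\rceil$. The supremum of the MADPE over all schedulers is attained by a reward-based scheduler that follows $\mathfrak T$ from reward $k$ on. It is the optimal value of a linearly constrained quadratic program. For rational $\lambda$, this program can be constructed from $\mathcal M$ and $\lambda$ in exponential time.*

The optimal scheduler is thus an ERMax-scheduler with finite memory: it only has to count rewards up to $k$.

We set up the constraints for arbitrary $k\in\mathbb N$. Let $\mathit{Sched}_k$ be the set of all schedulers that follow $\mathfrak T$ from reward $k$ on. Take a variable $x_{s,w,\alpha}$ for each $(s,w)\in Q$ and $\alpha\in\mathit{Act}(s)$. The inflow to a pair $(t,v)\in S\times\mathbb N$ is
$$\mathit{in}_x(t,v)=\mathbf 1_{(t,v)=(s_{\mathit{init}},0)}+\sum_{\substack{(s,w)\in Q,\ \alpha\in\mathit{Act}(s)\\ w+\mathit{rew}(s,\alpha)=v}}x_{s,w,\alpha}\,P(s,\alpha,t).$$
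We call $x$ a *flow* if
$$x\ge0\qquad\text{and}\qquad\sum_{\alpha\in\mathit{Act}(s)}x_{s,w,\alpha}=\mathit{in}_x(s,w)\quad\text{for all }(s,w)\in Q. \tag{2}$$
Finally, define the affine functions
$$p_w(x)=\mathit{in}_x(\mathit{goal},w)\quad(0\le w<k),\qquad e(x)=\sum_{(t,v)\notin Q}\mathit{in}_x(t,v)\,\big(v+V(t)\big).$$
Each variable occurs in at most $|S|$ inflows. So the last sum is finite, and all these expressions can be computed in time polynomial in $k$ and the size of $\mathcal M$.

For a scheduler $\mathfrak S$, let $x^{\mathfrak S}_{s,w,\alpha}$ be the expected number of times that it chooses $\alpha$ at $(s,w)\in Q$.

**Lemma 3.7.** *For $\mathfrak S\in\mathit{Sched}_k$, the vector $x=x^{\mathfrak S}$ is a flow with*
$$\mathbb E^{\mathfrak S}(\mathit{rew})=e(x)\qquad\text{and}\qquad\Pr\nolimits^{\mathfrak S}(\mathit{rew}=w)=p_w(x)\quad(0\le w<k).$$
*Conversely, every flow is $x^{\mathfrak S}$ for a reward-based $\mathfrak S\in\mathit{Sched}_k$. The flows form a non-empty compact set.*

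*Proof.* For $x=x^{\mathfrak S}$, the number $\mathit{in}_x(t,v)$ is the expected number of arrivals at $(t,v)$, either at the start or by a step from $Q$. For a pair in $Q$, this counts all visits, which gives (2). For a pair outside $Q$, it is the probability that $(Z,W)=(t,v)$. This gives the formula for $p_w$, and with Lemma 3.2 the formula for $e$.

Conversely, let $x$ be a flow and put $y_{s,w}=\sum_\alpha x_{s,w,\alpha}$. At $(s,w)\in Q$, let $\mathfrak S$ choose $\alpha$ with probability $x_{s,w,\alpha}/y_{s,w}$, or any fixed enabled action if $y_{s,w}=0$. Elsewhere it follows $\mathfrak T$.

Let $A$ be the $Q\times Q$ matrix of one-step probabilities under $\mathfrak S$, and let $\delta$ be the indicator row vector of $(s_{\mathit{init}},0)$ on $Q$. Then (2) reads $y=\delta+yA$. The set $Q$ is left almost surely from each of its pairs, so $A^n\to0$. Hence $y=\sum_{n\ge0}\delta A^n$, which is the vector of expected numbers of visits under $\mathfrak S$. It follows that $x=x^{\mathfrak S}$.

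The set of flows is closed and contains $x^{\mathfrak T}$. It is bounded because the expected length of a run is uniformly bounded. ∎

*Proof of Theorem 3.6.* With further variables $g_0,\dots,g_{k-1}$, the program is
$$\begin{aligned}\text{maximize}\quad& e(x)-2\lambda\sum_{w=0}^{k-1}p_w(x)\,g_w\\ \text{subject to}\quad& (2),\quad g_w\ge0,\quad g_w\ge e(x)-w\qquad(0\le w<k).\end{aligned} \tag{3}$$
For a fixed flow $x$ we have $p_w(x)\ge0$, so $g_w=(e(x)-w)^+$ is a best choice. It gives the value
$$\Phi(x)=e(x)-2\lambda\sum_{w=0}^{k-1}p_w(x)\,(e(x)-w)^+.$$
Every mean is at most $k$, so outcomes $w\ge k$ have no shortfall. By (1) and Lemma 3.7, $\mathrm{MADPE}^{\mathfrak S}=\Phi(x^{\mathfrak S})$ for all $\mathfrak S\in\mathit{Sched}_k$.

By Theorem 3.3, it suffices to maximize over $\mathit{Sched}_k$. The continuous function $\Phi$ attains its maximum on the compact set of flows, and Lemma 3.7 realizes a maximizer by a reward-based scheduler in $\mathit{Sched}_k$.

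Since $V$ is computable in polynomial time, $k$ is at most exponential in the size of $\mathcal M$. So (3) can be written down in exponential time. ∎

The EXPSPACE bound of [1] follows as well.

**Corollary 3.8.** *Given $\mathcal M$ and rationals $\lambda\in(0,1/2]$ and $\vartheta$, deciding whether the maximal MADPE is at least $\vartheta$ is in $\mathrm{NEXPTIME}\subseteq\mathrm{EXPSPACE}$.*

*Proof.* Vavasis [11] proved that it is in NP to decide whether a rational quadratic function reaches a given rational bound on a rational polyhedron. Apply this to (3). ∎

The overview in Section 3 of [1] speaks of computing the optimum in exponential time. The theorem proved there, like Theorem 3.6, bounds the time needed to *construct* the program. The objective in (3) need not be concave, and we do not claim a deterministic exponential-time algorithm for solving it.

## 4 Threshold-based penalty

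For rationals $t,\lambda>0$, the threshold-based penalized expectation of [1] is $\mathbb E^{\mathfrak S}(f(\mathit{rew}))$ with $f(w)=w-\lambda(t-w)^+$. Like [1], we also allow other penalties below $t$.

**Theorem 4.1.** *Let $t>0$, $k=\lceil t\rceil$, and let $f\colon\mathbb N\to\mathbb Q$ satisfy $f(w)=w$ for $w\ge k$. Then $\mathbb E^{\mathfrak S}(f(\mathit{rew}))$ is maximized by a deterministic reward-based scheduler in $\mathit{Sched}_k$. The maximum and such a scheduler can be computed in time polynomial in $k$, the size of $\mathcal M$, and the encoding length of $f(0),\dots,f(k-1)$.*

*Proof.* We have
$$\mathbb E^{\mathfrak S}(f(\mathit{rew}))=\mathbb E^{\mathfrak S}(\mathit{rew})+\sum_{w<k}\Pr\nolimits^{\mathfrak S}(\mathit{rew}=w)\,(f(w)-w).$$
By Lemma 3.2, switching at $k$ does not decrease this value. By Lemma 3.7, the optimum is therefore the maximum of the affine function
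$$L(x)=e(x)+\sum_{w<k}p_w(x)\,(f(w)-w)$$
over all flows. Linear programming finds an optimal flow $x$ within the stated time [7].

Define a deterministic reward-based $\mathfrak D\in\mathit{Sched}_k$ as follows. At each $(s,w)\in Q$ with positive inflow, it chooses one action $\alpha$ with $x_{s,w,\alpha}>0$. At the other pairs of $Q$, its choice is arbitrary. By induction on the number of steps, $\mathfrak D$ visits only pairs of $Q$ with positive inflow. So $x^{\mathfrak D}$ vanishes wherever $x$ does, and $x+\varepsilon(x-x^{\mathfrak D})$ is a flow for small $\varepsilon>0$. The optimality of $x$ now gives $L(x^{\mathfrak D})\ge L(x)$, so $\mathfrak D$ is optimal. ∎

## 5 Conclusion

Switching to an expectation-maximizing scheduler preserves the probabilities of low outcomes and does not lower the mean. For $\lambda\le1/2$, the shortfall form (1) turns these two facts into the switching inequality for the MADPE. The mean and the probabilities of low outcomes are affine functions on one polytope, which gives both the quadratic program and the algorithm for threshold penalties. The hardness results and the semi-variance examples of [1] are separate from these theorems and were not revisited. Whether (3) can be solved in exponential time is not settled here. A related gap between EXPTIME and NEXPTIME was left open for the variance penalty [10]. For a broader comparison of risk measures in MDPs, see [4].
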